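\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Hadamard powers of complex positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $[a_{ij}]$ be an $n\times n$ complex positive semidefinite matrix, $n\ge3$. It is shown that $[|a_{ij}|^r]$ is positive semidefinite for every real $r\ge 2\lfloor 2(n-1)/3\rfloor$. The best earlier bound was $2n-6$, and no bound below $n-2$ is possible. A corresponding improvement follows for Zhan's question on the functions $z|z|^{r-1}$. It is also shown that $[|1+z_i\bar z_j|^r]$ is positive semidefinite in the optimal range $r\ge n-2$ whenever $z_1,\ldots,z_n$ lie on a circle or a line.
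\end{abstract}

\maketitle

\section{Introduction}

Which functions, applied to each entry, preserve positive semidefiniteness of $n\times n$ matrices? By Schur's product theorem the positive integer powers do. For other powers the answer depends on $n$. FitzGerald and Horn \cite{fh} proved that a noninteger power $r>0$ preserves positivity on all $n\times n$ positive semidefinite matrices with nonnegative entries exactly when $r\ge n-2$. Jain \cite{j} showed that one matrix detects every failure: if $x_1,\ldots,x_n$ are distinct and positive, then $[(1+x_ix_j)^r]$ has a negative eigenvalue for each noninteger $r\in(0,n-2)$.

For real matrices with entries of both signs one considers the matrix
\[
|A|_\circ^{\circ r}=\begin{bmatrix}|a_{ij}|^r\end{bmatrix}.
\]
The threshold is again $n-2$; see Bhatia and Elsner \cite{be} and Hiai \cite{h}. On matrices with positive entries, all the preservers of a fixed order have now been described by Bouthat and Guillot \cite{bg}.

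Over the complex numbers even the power functions are not understood. For $r>0$ and an integer $\beta$ let
\[
\Psi_{r,\beta}(\rho\,\e^{\ii\theta})=\rho^r\e^{\ii\beta\theta},\qquad \rho\ge0.
\]
Define the \emph{critical exponent} $r_n(\beta)$ as the least number such that $[\Psi_{r,\beta}(a_{ij})]$ is positive semidefinite for every $n\times n$ complex positive semidefinite $A$ and every $r\ge r_n(\beta)$. The case $\beta=0$ concerns $|A|_\circ^{\circ r}$. The case $\beta=1$ is a question raised by Zhan in 2001; see \cite{gkr,h}.

Applying the theorem of FitzGerald and Horn to the Hadamard product $A\circ\bar A$ gives $r_n(\beta)\le|\beta|+2n-4$. Guillot, Khare and Rajaratnam \cite{gkr} settled the case $n=3$ and proved, for $n\ge4$, that
\begin{equation}\label{eq:gkr}
\max\Bigl(n-2,\ |\beta|+2\Bigl\lfloor\frac{\sqrt{8n+1}-5}{2}\Bigr\rfloor\Bigr)\le r_n(\beta)\le|\beta|+2n-6 .
\end{equation}
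For fixed $\beta$ these bounds differ asymptotically by a factor of two, and we know of no later improvement of the upper one. Our main theorem removes two thirds of the gap.

\begin{thm}\label{thm1}
Let $n\ge3$ and let $A$ be an $n\times n$ complex positive semidefinite matrix. Then $|A|_\circ^{\circ r}$ is positive semidefinite for every real
\[
r\ge 2\Bigl\lfloor\frac{2(n-1)}{3}\Bigr\rfloor .
\]
Consequently $r_n(\beta)\le|\beta|+2\lfloor 2(n-1)/3\rfloor$ for every integer $\beta$.
\end{thm}

This is stronger than \eqref{eq:gkr} for every $n\ge8$. It does not determine the critical exponent. We expect that $r_n(0)=n-2$, but we have not proved this. We do reach the value $n-2$, in every dimension, for a complex version of the matrices studied in \cite{j}.

\begin{thm}\label{thm2}
Let $n\ge3$ and let $z_1,\ldots,z_n$ lie on a circle or a line in the complex plane. Then the matrix $\begin{bmatrix}|1+z_i\bar z_j|^r\end{bmatrix}$ is positive semidefinite for every real $r\ge n-2$.
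\end{thm}

Jain's theorem shows that the number $n-2$ cannot be lowered. Theorem \ref{thm2} is not covered by the real case, because for most circles the products $a_{ij}a_{jk}a_{ki}$ formed from $a_{ij}=1+z_i\bar z_j$ are not real.

Both proofs begin with the differentiation argument of FitzGerald and Horn, which was also used in \cite{bg,gkr,h,kt}. Differentiating $|z|^r$ repeatedly produces terms of both signs. We keep these terms together, and this reduces the problem to an inequality for short exponential sums on the Boolean cube. In Section 2 we make the reduction and prove Theorem \ref{thm1} by dominating the negative terms. In Section 3 we prove Theorem \ref{thm2} by a second variation argument.

\section{Proof of Theorem \ref{thm1}}

Throughout, $r>0$ and $b=r/2$. We write $[m]=\{1,\ldots,m\}$ and $(b)_j=b(b-1)\cdots(b-j+1)$. A complex function $T$ on the subsets of $[m]$ is said to have \emph{length at most $N$} if
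\begin{equation}\label{eq:T}
T(S)=\sum_{i=1}^Nc_i\prod_{l\in S}\omega_{li},\qquad c_i\in\mathbb C,\quad|\omega_{li}|=1 .
\end{equation}
For $0\le j\le m$ put
\[
t_j=\binom mj^{-1}\sum_{|S|=j}|T(S)|^2,\qquad g_j=\binom bj\binom b{m-j},
\]
and let
\[
Q(T)=\sum_{j=0}^mg_jt_j .
\]
The $g_j$ are hypergeometric weights with real parameters, and some of them may be negative. Weights of this kind also occur in Grigoriev's work on the knapsack problem \cite{g}, where they are tested on polynomials of low degree.

\begin{prop}\label{prop:red}
Let $n\ge2$ and $r>n-2$.
\begin{itemize}
\item[$(i)$] Suppose that $Q(T)\ge0$ for every $T$ of the form \eqref{eq:T} with $m+N\le n$. Then $|A|_\circ^{\circ r}$ is positive semidefinite for every $n\times n$ complex positive semidefinite $A$.
\item[$(ii)$] Suppose only that $Q(T)\ge0$ for those such $T$ in which $\omega_{li}$ does not depend on $l$. Then the conclusion holds for $A=XPX^T$, where $X$ is a real matrix with two columns and $P$ is a $2\times2$ complex positive semidefinite matrix.
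\end{itemize}
\end{prop}

\begin{proof}
Regard $f(z)=|z|^r$ as a function on $\mathbb R^2$. Its $m$th derivative at $z\ne0$ in the directions $w_1,\ldots,w_m$ is
\begin{equation}\label{eq:der}
f_m(z;w_1,\ldots,w_m)=|z|^r\sum_{S\subseteq[m]}(b)_{|S|}(b)_{m-|S|}
\prod_{l\in S}\frac{w_l}{z}\prod_{l\notin S}\frac{\bar w_l}{\bar z}.
\end{equation}
We set $f_m=0$ at $z=0$. Then $f_m$ is continuous in $z$ when $m<r$. For an $N\times N$ positive semidefinite matrix $A$ and vectors $u_1,\ldots,u_m$ in $\mathbb C^N$, let
\[
F_m(A;u_1,\ldots,u_m)=\begin{bmatrix}f_m(a_{ij};u_{1i}\bar u_{1j},\ldots,u_{mi}\bar u_{mj})\end{bmatrix}.
\]
We show by induction on $N$ that this matrix is positive semidefinite whenever $m+N\le n$. Part $(i)$ is the case $m=0$, $N=n$.

First let $A=vv^*$; this includes the case $N=1$. The rows and columns of $F_m$ with $v_i=0$ vanish, so we may assume that no $v_i$ is zero. Put $y_{li}=u_{li}/v_i$, and choose $\omega_{li}$ of modulus one with $y_{li}=\omega_{li}\bar y_{li}$. Given $\xi\in\mathbb C^N$, define $T$ by \eqref{eq:T} with $c_i=\xi_i|v_i|^r\prod_l\bar y_{li}$. By \eqref{eq:der},
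\[
\sum_{i,j}\xi_i\bar\xi_j(F_m)_{ij}=\sum_S(b)_{|S|}(b)_{m-|S|}|T(S)|^2=m!\,Q(T)\ge0 .
\]

Now let $N\ge2$, so that $m\le n-2<r$, and let $A$ be arbitrary. If $a_{NN}=0$, then the last row and column of $F_m$ vanish and the induction hypothesis applies. Otherwise let $v$ be the last column of $A$ divided by $\sqrt{a_{NN}}$. The matrix $B=A-vv^*$ is positive semidefinite and its last row is zero. Hence $B=\sum_kw_kw_k^*$, where each vector $w_k$ has last coordinate zero. With $A_\tau=vv^*+\tau B$ we have
\begin{equation}\label{eq:fh}
\begin{split}
F_m(A;u_1,\ldots,u_m)={}&F_m(vv^*;u_1,\ldots,u_m)\\
&+\int_0^1\sum_kF_{m+1}(A_\tau;u_1,\ldots,u_m,w_k)\,d\tau .
\end{split}
\end{equation}
This is the fundamental theorem of calculus in each entry. Indeed, a nonconstant entry of $A_\tau$ vanishes for at most one value $\tau_0$. The corresponding entry of $F_m$ is continuous there, and its derivative is $O(|\tau-\tau_0|^{r-m-1})$, which is integrable.

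The first term on the right of \eqref{eq:fh} has already been treated. Each matrix in the integrand has zero last row and column, and so is positive semidefinite by the induction hypothesis for the pair $(m+1,N-1)$. This proves $(i)$.

For $(ii)$ we run the same induction over matrices $A=XPX^T$ and \emph{real} vectors $u_l$. Let $x^T$ be the last row of $X$. Then $B=XP'X^T$, where
\[
P'=P-\frac{Pxx^TP}{x^TPx}.
\]
This $2\times2$ positive semidefinite matrix annihilates the nonzero real vector $x$, and is therefore real. So the $w_k$ can be chosen real. Also $A_\tau=X(P-(1-\tau)P')X^T$ and its principal submatrices are again of the required form. When $A=vv^*$ and the $u_l$ are real, we can take $\omega_{li}=\bar v_i/v_i$ for all $l$.
\end{proof}

The negative weights $g_j$ occur only near the two ends of the range $0\le j\le m$. We therefore need to know that a function of small length cannot be concentrated at a vertex of the cube. For integers $d,N\ge0$ let
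\[
\varepsilon(d,N)=2^{-d}\sum_{i=0}^{N-1}\binom di .
\]
Pascal's rule gives
\begin{equation}\label{eq:pascal}
2\varepsilon(d,N)=\varepsilon(d-1,N)+\varepsilon(d-1,N-1),\qquad d,N\ge1 .
\end{equation}
In particular $\varepsilon(d,N)$ is nonincreasing in $d$.

The next lemma is an inequality in the spirit of Tur\'an's power sum method \cite{t}. Its proof is modelled on the usual induction for the Sauer--Shelah lemma \cite{sa,sh}.

\begin{lem}\label{lem:cube}
If $T$ has length at most $N$ on the subsets of $[d]$, then
\[
|T([d])|^2\le\varepsilon(d,N)\sum_{S\subseteq[d]}|T(S)|^2 .
\]
\end{lem}

\begin{proof}
This is clear if $N=0$ or $d=0$. Let $d,N\ge1$ and use induction on $d$. For $S\subseteq[d-1]$ put
\[
T_\pm(S)=\frac{T(S\cup\{d\})\pm\omega_{dN}T(S)}{\sqrt2}.
\]
These functions have the form \eqref{eq:T} with coefficients $c_i(\omega_{di}\pm\omega_{dN})/\sqrt2$. Thus $T_+$ has length at most $N$, and $T_-$ has length at most $N-1$. Since $|\omega_{dN}|=1$, the Euclidean norms satisfy $\|T_+\|^2+\|T_-\|^2=\|T\|^2$. By the induction hypothesis,
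\begin{align*}
\sqrt2\,|T([d])|&=\bigl|T_+([d-1])+T_-([d-1])\bigr|\\
&\le\varepsilon(d-1,N)^{1/2}\|T_+\|+\varepsilon(d-1,N-1)^{1/2}\|T_-\| .
\end{align*}
The Cauchy--Schwarz inequality and \eqref{eq:pascal} finish the proof.
\end{proof}

We also need a standard bound for binomial tails. The factor $1/2$ matters to us, so we include a proof.

\begin{lem}\label{lem:tail}
Let $N\ge1$ and $\delta=d+1-2N\ge2$. Then
\[
\varepsilon(d,N)\le\frac12\exp\Bigl(-\frac{\delta^2}{2(d+1)}\Bigr).
\]
\end{lem}

\begin{proof}
Let $h=\lfloor\delta/2\rfloor$. We have $(1-s)/(1+s)\le\e^{-2s}$ for $0\le s<1$. Applying this with $s=(\delta-2k)/(d+1)$, we get for $0\le i<N$
\[
\binom di\Big/\binom d{i+h}\le\prod_{k=0}^{h-1}\frac{N+k}{d+1-N-k}
\le\exp\Bigl(-\frac{2h(\delta-h+1)}{d+1}\Bigr).
\]
Here $h(\delta-h+1)\ge\delta^2/4$ because $\delta\ge2$. Finally $N-1+h\le(d-1)/2$, so that $\sum_{i<N}\binom d{i+h}\le2^{d-1}$.
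\end{proof}

\begin{prop}\label{prop:main}
Let $b$ be a positive noninteger and let $p=\lceil b\rceil$. If $2(m+N)\le3p+1$, then $Q(T)\ge0$ for every $T$ of length at most $N$ on the subsets of $[m]$.
\end{prop}

\begin{proof}
We may assume that $N\ge1$. Since $\binom bj>0$ for $0\le j\le p$, there is nothing to prove if $m\le p$. Let $m=p+x$ with $x\ge1$. The hypothesis becomes
\begin{equation}\label{eq:range}
2N\le p+1-2x,\qquad\text{and hence}\qquad 2x\le p-1 .
\end{equation}
The weights $g_j$ are positive for $x\le j\le p$. Put
\[
M=\sum_{j=x}^pg_jt_j,\qquad U=\sum_{j=p+1}^m|g_j|t_j,\qquad U'=\sum_{j=0}^{x-1}|g_j|t_j ,
\]
so that $Q(T)\ge M-U-U'$. The function $S\mapsto T([m]\setminus S)$ also has length at most $N$. Passing to it preserves $M$ and interchanges $U$ and $U'$. So it is enough to prove that $U\le M/2$.

Let $j\ge p+1$, and take sets $R\subseteq S\subseteq[m]$ with $|R|=x$ and $|S|=j$. The function $E\mapsto T(R\cup E)$ has length at most $N$ on the subsets of $S\setminus R$. Apply Lemma \ref{lem:cube} to it and average over all pairs $(R,S)$. This gives
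\begin{equation}\label{eq:window}
t_j\le\varepsilon(j-x,N)\sum_{s=x}^j\binom{j-x}{s-x}t_s .
\end{equation}
Let $y=(x+1)^2/(4p)$. For $d=p+1-x$ we have $d+1\le2p$, and \eqref{eq:range} gives $d+1-2N\ge x+1$. By Lemma \ref{lem:tail},
\begin{equation}\label{eq:eps}
\varepsilon(j-x,N)\le\varepsilon(p+1-x,N)\le\tfrac12\e^{-y}.
\end{equation}

Next we compare the weights. Write $b=p-1+\sigma$ with $0<\sigma<1$. For $x\le i<m$,
\[
\frac{|g_{i+1}|}{|g_i|}=\frac{|b-i|}{i+1}\cdot\frac{m-i}{i-x+\sigma}.
\]
Hence, for $x\le s\le j\le m$,
\begin{equation}\label{eq:q}
|g_j|\binom{j-x}{s-x}=|g_s|\,\frac{q_s\cdots q_{j-1}}{(j-s)!},
\end{equation}
where an empty product is $1$ and
\[
q_i=\frac{|b-i|(m-i)}{i+1}\cdot\frac{i-x+1}{i-x+\sigma}.
\]
We claim that
\begin{itemize}
\item[$(a)$] $q_i\le y$ for $p+1\le i<m$;
\item[$(b)$] $q_p\le1/2$;
\item[$(c)$] $q_s\cdots q_{p-1}\le(p-s)!$ for $x\le s\le p$.
\end{itemize}

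For $(a)$, note that $(i-b)(m-i)\le(m-b)^2/4\le(x+1)^2/4$. Also
\[
(i+1)(i-x)-p(i-x+1)=(i+1-p)(i-x)-p\ge2(p+1-x)-p>0,
\]
so the remaining factor of $q_i$ is at most $1/p$.

For $(b)$, we use \eqref{eq:range} twice:
\[
2q_p\le\frac{(p-1)(p-x+1)}{(p+1)(p-x)}=1-\frac{p+1-2x}{(p+1)(p-x)}\le1 .
\]

For $(c)$, rearrange the factors to get
\[
\frac{q_s\cdots q_{p-1}}{(p-s)!}=\prod_{k=0}^{p-s-1}
\frac{x+1+k}{s+1+k}\cdot\frac{k+\sigma}{k+1}\cdot\frac{k+s-x+1}{k+s-x+\sigma}.
\]
The first fraction is at most $1$. So is the product of the other two, because $(k+1)/(k+\sigma)$ decreases in $k$. This proves the claim.

Multiply \eqref{eq:window} by $|g_j|$ and sum over $j\ge p+1$. By \eqref{eq:eps} and \eqref{eq:q},
\[
U\le\frac{\e^{-y}}2\sum_{s=x}^m|g_s|t_s\sum_{j=\max(s,p+1)}^m\frac{q_s\cdots q_{j-1}}{(j-s)!}.
\]
If $s\ge p+1$, the inner sum is at most $\e^y$ by $(a)$. If $s\le p$, then by $(a)$, $(b)$ and $(c)$ it is at most
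\[
\frac12\sum_{j\ge p+1}\frac{(p-s)!\,y^{j-p-1}}{(j-s)!}\le\frac{\e^y}2,
\]
since $(j-s)!\ge(p-s)!\,(j-p-1)!$. Thus $U\le U/2+M/4$, that is, $U\le M/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $b=r/2$ is an integer, then $|A|_\circ^{\circ r}$ is the $b$th Hadamard power of $A\circ\bar A$, and Schur's theorem applies. Otherwise
\[
b>\Bigl\lfloor\frac{2n-2}3\Bigr\rfloor\ge\frac{2n-4}3 .
\]
Hence $r>n-2$, and $p=\lceil b\rceil\ge\lfloor(2n-2)/3\rfloor+1$ satisfies $3p+1\ge2n$. The first assertion now follows from Propositions \ref{prop:main} and \ref{prop:red}$(i)$.

The function $\Psi_{r,\beta}(z)$ is the product of $|z|^{r-|\beta|}$ with $z^{|\beta|}$ or $\bar z^{|\beta|}$. So the second assertion follows from the first and Schur's theorem.
\end{proof}

\begin{cor}
Let $n\ge3$ and let $[H_{ij}]$ be a positive semidefinite $n\times n$ block matrix whose blocks are commuting normal matrices of any size. Then the block matrix $[(H_{ij}^*H_{ij})^s]$ is positive semidefinite for every real $s\ge\lfloor2(n-1)/3\rfloor$.
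\end{cor}

\begin{proof}
Diagonalize all the blocks by one unitary matrix. After a permutation, $[H_{ij}]$ becomes a direct sum of $n\times n$ positive semidefinite matrices. Apply Theorem \ref{thm1} with $r=2s$ to each summand.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Consider the real even trigonometric polynomials
\[
G_m(\theta)=\sum_{j=0}^m\binom bj\binom b{m-j}\e^{\ii(2j-m)\theta}.
\]
Their generating function is
\[
\Phi(\tau,\theta)=\sum_{m\ge0}G_m(\theta)\tau^m=(1+2\tau\cos\theta+\tau^2)^b .
\]
Thus $G_m(0)=\binom rm$, and $(-1)^mG_m(\theta)$ is the Gegenbauer polynomial $C_m^{(-b)}(\cos\theta)$. With $\gamma=r-m$ we have
\begin{align}
(m+1)G_{m+1}(\theta)&=\gamma\cos\theta\,G_m(\theta)-\sin\theta\,G_m'(\theta),\label{eq:raise}\\
\sin\theta\,G_m''(\theta)&=r\cos\theta\,G_m'(\theta)+m\gamma\sin\theta\,G_m(\theta).\label{eq:ode}
\end{align}
The first relation is the coefficient of $\tau^m$ in the identity $\Phi_\tau=\cos\theta\,(r\Phi-\tau\Phi_\tau)-\sin\theta\,\Phi_\theta$. The second is Gegenbauer's differential equation \cite[\S4.7]{sz}. It holds for all $b$, since both sides are polynomials in $b$.

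\begin{prop}\label{prop:circle}
Let $m\ge0$ and $N\ge1$ be integers with $m+N<r+2$. Then the $N\times N$ matrix $[G_m(\theta_i-\theta_j)]$ is positive semidefinite for all real $\theta_1,\ldots,\theta_N$.
\end{prop}

\begin{proof}
We use induction on $N$. Since $m<r+1$, we have $G_m(0)>0$, which settles the case $N=1$. If $m\le b$, then all Fourier coefficients of $G_m$ are nonnegative and the assertion is clear. So let $N\ge2$ and $m>b$. Then
\begin{equation}\label{eq:gamma}
0<\gamma<m .
\end{equation}

Suppose that the assertion fails. Write $G=G_m$ and $\theta_{ij}=\theta_i-\theta_j$. Let $-\lambda<0$ be the minimum, over all choices of the angles, of the least eigenvalue of $[G(\theta_{ij})]$. Then
\[
E(\theta,c)=\sum_{i,j}c_ic_jK_{ij},\qquad K_{ij}=G(\theta_{ij})+\lambda\delta_{ij},
\]
is nonnegative on $\mathbb R^N\times\mathbb R^N$ and vanishes at some point $(\theta,c)$ with $c\ne0$. Fix this point. By a translation we may assume that $\theta_N=0$. For any array $Z_{ij}$ write $\langle Z_{ij}\rangle=\sum_{i,j}c_ic_jZ_{ij}$, so that $\langle K_{ij}\rangle=0$. Put
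\[
L_{ij}=\gamma\cos\theta_{ij}\,K_{ij}-\sin\theta_{ij}\,G'(\theta_{ij}).
\]
By \eqref{eq:raise}, $L_{ij}=(m+1)G_{m+1}(\theta_{ij})+\gamma\lambda\delta_{ij}$. By the induction hypothesis, the leading $(N-1)\times(N-1)$ submatrix of $[L_{ij}]$ is positive definite.

Replace $\theta_i$ by $\theta_i+sv_i$ and $c_i$ by $c_i(1+sw_i)$. The resulting function of $s$ has a minimum at $s=0$. Hence
\begin{gather}
\bigl\langle(v_i-v_j)G'+(w_i+w_j)K_{ij}\bigr\rangle=0,\label{eq:first}\\
\bigl\langle(v_i-v_j)^2G''+2(v_i-v_j)(w_i+w_j)G'+2w_iw_jK_{ij}\bigr\rangle\ge0,\label{eq:second}
\end{gather}
where $G'$ and $G''$ are evaluated at $\theta_{ij}$. We choose
\[
v_i=\sin(2\theta_i+\varphi),\qquad w_i=-\gamma\cos(2\theta_i+\varphi).
\]
Then
\begin{align*}
v_i-v_j&=2\sin\theta_{ij}\cos(\theta_i+\theta_j+\varphi),\\
w_i+w_j&=-2\gamma\cos\theta_{ij}\cos(\theta_i+\theta_j+\varphi).
\end{align*}
For $\varphi=0$, equation \eqref{eq:first} says that
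\begin{equation}\label{eq:A}
\langle L_{ij}\cos(\theta_i+\theta_j)\rangle=0 .
\end{equation}
Add the inequalities \eqref{eq:second} for $\varphi=0$ and $\varphi=\pi/2$. The coefficient of $K_{ij}$ in the sum is $2\gamma^2(2\cos^2\theta_{ij}-1)$. Using $\langle K_{ij}\rangle=0$ and dividing by $4$, we obtain
\[
\bigl\langle\sin^2\theta_{ij}\,G''-2\gamma\sin\theta_{ij}\cos\theta_{ij}\,G'+\gamma^2\cos^2\theta_{ij}\,K_{ij}\bigr\rangle\ge0 .
\]
Since $\sin\theta_{ii}=0$, equation \eqref{eq:ode} gives
\[
\sin^2\theta_{ij}\,G''=(m+\gamma)\sin\theta_{ij}\cos\theta_{ij}\,G'+m\gamma(1-\cos^2\theta_{ij})K_{ij}.
\]
Substituting this and using $\langle K_{ij}\rangle=0$ once more, we get
\[
(\gamma-m)\langle L_{ij}\cos\theta_{ij}\rangle\ge0 .
\]
By \eqref{eq:gamma}, $\langle L_{ij}\cos\theta_{ij}\rangle\le0$. Subtracting \eqref{eq:A} yields
\[
\sum_{i,j<N}L_{ij}\,(c_i\sin\theta_i)(c_j\sin\theta_j)\le0 .
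\]
Positive definiteness now forces $c_i\sin\theta_i=0$ for all $i$. So $\theta_i$ is a multiple of $\pi$ whenever $c_i\ne0$. As $G(\theta+\pi)=(-1)^mG(\theta)$, it follows that
\[
E(\theta,c)=G(0)\Bigl(\sum_ic_i\cos m\theta_i\Bigr)^2+\lambda\sum_ic_i^2>0 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By continuity we may assume that $r>n-2$. Let $T$ be as in \eqref{eq:T}, with $m+N\le n$ and $\omega_{li}=\e^{2\ii\theta_i}$ for all $l$. Putting $\xi_i=c_i\e^{\ii m\theta_i}$, we have
\[
Q(T)=\sum_{i,j}\xi_i\bar\xi_j\,G_m(\theta_i-\theta_j).
\]
This is nonnegative by Proposition \ref{prop:circle}. Thus the hypothesis of Proposition \ref{prop:red}$(ii)$ holds.

Every circle or extended line is a M\"obius image of the extended real line. So there are a $2\times2$ complex matrix $W$, vectors $x_i\in\mathbb R^2$ and complex numbers $d_i$ such that $(1,z_i)^T=d_iWx_i$. Then
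\[
|1+z_i\bar z_j|^r=|d_i|^r\,|x_i^TPx_j|^r\,|d_j|^r,\qquad P=W^T\overline W .
\]
The matrix $P$ is positive semidefinite, and the theorem follows from Proposition \ref{prop:red}$(ii)$.
\end{proof}

Theorem \ref{thm2} halves the exponent of FitzGerald and Horn for a family of real matrices of rank at most three.

\begin{cor}
Let $n\ge3$, $c\ge1$, and let $\theta_1,\ldots,\theta_n$ be real. Then the matrix $[(c+\cos(\theta_i-\theta_j))^s]$ is positive semidefinite for every real $s\ge(n-2)/2$. For $c=1$ this bound cannot be lowered.
\end{cor}

\begin{proof}
Choose $\rho>0$ with $\rho+\rho^{-1}=2c$, and let $z_i=\sqrt\rho\,\e^{\ii\theta_i}$. Then $|1+z_i\bar z_j|^2=2\rho(c+\cos(\theta_i-\theta_j))$, and Theorem \ref{thm2} applies.

If $c=1$ and the $\theta_i$ are distinct points of $(0,\pi)$, the matrix is diagonally congruent to $[(1+x_ix_j)^{2s}]$ with $x_i=\tan(\theta_i/2)$. By \cite{j} it is not positive semidefinite for $n-3<2s<n-2$.
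\end{proof}

\begin{rem}
By Proposition \ref{prop:red}, the equality $r_n(0)=n-2$ would follow if $Q(T)\ge0$ held for all $T$ of the form \eqref{eq:T} with $m+N<r+2$. Proposition \ref{prop:circle} gives this when $\omega_{li}$ does not depend on $l$. For arbitrary $\omega_{li}$ we have it only in the range of Proposition \ref{prop:main}, and we leave the rest open.
\end{rem}

\end{document}
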